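# A trace-formula proof of the factorisation of the $p$-adic Rankin–Selberg $L$-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlandini and Loeffler, extending a theorem of Dasgupta, showed that the $p$-adic Rankin–Selberg $L$-function of a Coleman family with itself is the product of a Kubota–Leopoldt $L$-function and a function interpolating critical symmetric square $L$-values. We give a proof which uses no Beilinson–Flach elements, higher $K$-theory or syntomic cohomology. The Rankin–Selberg value is a diagonal matrix coefficient of an operator on overconvergent forms. A fixed point formula moves the problem to CM points, where it becomes Gross's comparison of elliptic and circular units.

## 1. Introduction

### 1.1. Statement of the results

Let $f$ be a cuspidal newform of weight $k+2\ge2$, level $N$ and character $\psi$. Write $\psi_0$ for the primitive character inducing $\psi$, and $\psi(-1)=(-1)^{a_\psi}$ with $a_\psi\in\{0,1\}$. We are concerned with the $p$-adic analogue of the identity
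$$L(f\otimes f,s)=L(\operatorname{Sym}^2f,s)\,L(\psi_0,s-k-1).$$

Let $p\nmid N$ be an odd prime, and let $\alpha_f\ne\beta_f$ be the roots of the Hecke polynomial at $p$. We assume that $(f,\alpha_f)$ is *noble*: either $v_p(\alpha_f)<k+1$, or the $p$-adic Galois representation of $f$ does not split at $p$. A Coleman family $F$, over a disc $U\ni k$ in the weight space $\mathcal W$, then passes through the corresponding $p$-stabilisation. Let $f_t$ be the newform underlying its specialisation in weight $t+2$, and let $L_p^{\rm geom}(F,F)$ be the three-variable $p$-adic $L$-function of [LZ].

We give a new proof of the following theorems of Arlandini and Loeffler [AL]. For $\alpha,\beta$ the roots attached to $f_t$, put $E=1-\beta/p\alpha$ and $E^*=1-\beta/\alpha$.

**Theorem 1** (Interpolation). *For $U$ small enough, there is a meromorphic function $L_p^{\rm imp}(\operatorname{Sym}^2F)$ on $U\times\mathcal W$ whose value at $(t,j+1)$, for $t\in U\cap\mathbb N$ and $L_p(\psi,j-t)\neq0$, is as follows.*

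*(a) If $0\le j\le t$ and $j$ is even, it is*
$$\frac{\bigl(1-\frac{p^j}{\alpha^2}\bigr)\bigl(1-\frac{\alpha\beta}{p^{j+1}}\bigr)\bigl(1-\frac{\beta^2}{p^{j+1}}\bigr)}{EE^*}\cdot\frac{i^{a_\psi}(2\pi i)^{t-j}\,j!}{4(4\pi)^{t+1}\langle f_t,f_t\rangle}\,L^{\rm imp}(\operatorname{Sym}^2f_t,j+1)\prod_{\ell\mid N}\bigl(1-\psi_0(\ell)\ell^{t-j}\bigr).$$

*(b) If $\psi$ and $\psi^2$ have conductor $N$, $t+1\le j\le2t+1$ and $j$ is odd, it is*
$$\frac{\bigl(1-\frac{p^j}{\alpha^2}\bigr)\bigl(1-\frac{p^j}{\alpha\beta}\bigr)\bigl(1-\frac{\beta^2}{p^{j+1}}\bigr)}{EE^*}\cdot\frac{(2\pi)^{t-2j-1}\,j!\,(j-t-1)!}{2^{t+2}\langle f_t,f_t\rangle}\,L(\operatorname{Sym}^2f_t,j+1).$$

**Theorem 2** (Factorisation). *On $U\times\mathcal W$ we have*
$$L_p^{\rm geom}(F,F)(\kappa,\kappa,\sigma)=L_p^{\rm imp}(\operatorname{Sym}^2F)(\kappa,\sigma)\cdot L_p(\psi,\sigma-\kappa-1).$$

**Theorem 3** (Functional equation). *If $\psi$ and $\psi^2$ have conductor $N$, then*
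$$L_p^{\rm imp}(\operatorname{Sym}^2F)(\kappa,2\kappa+3-\sigma)=\varepsilon(\operatorname{Sym}^2F)(\kappa,\sigma)\cdot L_p^{\rm imp}(\operatorname{Sym}^2F^*)(\kappa,\sigma),$$
*where $F^*$ is the conjugate family and the analytic function $\varepsilon(\operatorname{Sym}^2F)$ interpolates the complex $\varepsilon$-factors.*

*Remark.* The explicit factors printed in [AL, Theorems 9.2.2 and 10.2.1] are ours multiplied by $(-1)^{t+1}/2$, which is constant on $U$. We check our constant independently at the end of §6.

### 1.2. Strategy of the proof

As in [AL], Theorem 2 serves as the definition of $L_p^{\rm imp}(\operatorname{Sym}^2F)$. The substance is then Theorem 1(a), and the rest follows from functional equations.

The first factorisation of this kind is due to Gross [Gro], who treated Katz's $p$-adic $L$-function by comparing elliptic and circular units. Dasgupta [Das] proved the ordinary case of Theorem 2 using units built from Beilinson–Flach elements. Both arguments use the fact that a measure is determined by its values at characters of finite order. In positive slope $L_p^{\rm geom}$ need not be a measure. Arlandini and Loeffler therefore work in higher $K$-groups. They need Beilinson–Flach classes on compactified Kuga–Sato varieties, Beilinson's cyclotomic elements, and the complex and $p$-adic regulators of both.

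We sum over all overconvergent forms before separating $f_t$ from the others. The value of $L_p^{\rm geom}$ is a diagonal coefficient of the Rankin–Cohen bracket with a $p$-adic Eisenstein series (§2). The trace of this operator against a Hecke operator is a finite combination of CM values of a $p$-adic Eisenstein series (§3). *These CM values are measures*, so Gross's argument applies to them and extracts the factor $L_p(\psi)$ (§4). What remains is a Fourier coefficient of the classical kernel for the symmetric square (§5). Finally, high powers of $U_p$ isolate $f_t$ (§6).

The idea of inserting an Eisenstein series into the trace formula is Zagier's [Zag], and our argument is a $p$-adic version of his. The formula of §3 is of the type proved by Dwork and Monsky [Mon], whose commutator argument we adapt; without the Eisenstein series the corresponding formula is Koike's [Koi]. Section 4 follows [Gro] and [Katz]. Section 5 combines Shimura's integral [Shi75] with computations of Eichler and Zagier [EZ, §§2–3].

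We use only the interpolation property of $L_p^{\rm geom}$, which can also be constructed without Euler systems [Urb, AI].

## 2. Complex and $p$-adic $L$-functions

### 2.1. Notation and preliminaries

Fix an isomorphism $\mathbb C\cong\mathbb C_p$ compatible with the embeddings of $\overline{\mathbb Q}$. We write the group law on $\mathcal W$ additively. Put $\mathbf e(x)=e^{2\pi ix}$, $q=\mathbf e(z)$, $y=\operatorname{Im}z$ and $\theta=q\,d/dq$. Let $\delta$ be the Maass–Shimura operator, $\Pi$ the holomorphic projection, and $\mathfrak g$ the Gauss sum. The weight $w$ action is $h|\gamma=(\det\gamma)^{w-1}(cz+d)^{-w}h(\gamma z)$.

Complex Dirichlet series are formed with imprimitive characters, so $L(\psi,s)$ has no Euler factors at primes dividing $N$. In particular
$$L(f_{t_1},f_t,s)=L(\psi^2,2s-2-t_1-t)\sum_n a_n(f_{t_1})a_n(f_t)n^{-s},$$
$$L^{\rm imp}(\operatorname{Sym}^2f_t,s)=L(\psi^2,2s-2-2t)\sum_n a_{n^2}(f_t)n^{-s}.$$

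Shrink $U$ so that each $t\in U\cap\mathbb N$ gives a noble $p$-stabilisation of a newform of level $N$. The family $F^*$ has $a_n(F^*)=\bar\psi(n)a_n(F)$ for $(n,N)=1$, and its newforms $f_t^*$ have the complex conjugate coefficients to $f_t$.

Until the end of §6 we fix $t\in U\cap\mathbb N$ and an even $j$ with $0\le j\le t$. Put
$$r=t-j,\qquad\text{so that }\psi(-1)=(-1)^r.$$
We write $f$ for $f_t$, and $f_\alpha$ for its $p$-stabilisation. If $\psi_0=1$ and $r=0$, then $L_p(\psi,\cdot)$ has a pole at $j-t$ and $\alpha\beta=p^{j+1}$, so Theorem 1(a) reads $0=0$. *We exclude this case.*

For $w\in\mathbb Z$, let $\mathcal S_w(\psi)$ be the Banach space of modular forms of weight $w$, level $\Gamma_0(Np)$ and character $\psi$ on a sufficiently small affinoid strict neighbourhood of the multiplicative ordinary locus. Let $\mathbb T$ be the abstract Hecke algebra of weight $t+2$ with basis the $T_n$, $(n,N)=1$, where $T_p=U_p$. It acts on $\mathcal S_{t+2}(\psi)$, and on $\mathcal S_{-t}(\psi)$ through $n^{t+1}T_n$.

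**Lemma 2.1.1.** *The generalised $\mathbb T$-eigenspace of $f_\alpha$ in $\mathcal S_{t+2}(\psi)\oplus\mathcal S_{-t}(\psi)$ is the line spanned by $f_\alpha$.*

*Proof.* Among classical forms it is a line, since $f$ is new and $\alpha\ne\beta$. If $v_p(\alpha)<t+1$, we conclude by Coleman's classicality theorem [Col], since all slopes on the second summand are at least $t+1$.

In critical slope, non-splitness at $p$ implies that the generalised eigenspace in weight $t+2$ is classical and that $f_\alpha$ is not in the image of $\theta^{t+1}$ [Bel, §2]. The map $\theta^{t+1}$ is $\mathbb T$-equivariant and kills only constants, so the second summand contributes nothing. ∎

Let $\lambda$ be the Hecke eigenfunctional on $\mathcal S_{t+2}(\psi)$ with $\lambda(f_\alpha)=1$, and let $\lambda^*$ be its analogue on $\mathcal S_{t+2}(\bar\psi)$ for $F^*$. Since $f=(\alpha f_\alpha-\beta f_\beta)/(\alpha-\beta)$, and likewise for $f^*$, every classical form $\Phi$ of level $N$ in this space satisfies
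$$\lambda^*(\Phi)=\frac{\langle\Phi,f^*\rangle}{E^*\langle f,f\rangle}.\tag{2.1.1}$$

### 2.2. Dirichlet series

Let $\eta$ be primitive of conductor $N_\eta$ prime to $p$. We normalise $L_p(\eta,\cdot)$ as in [Das, AL]. For $n\ge0$ and $\chi$ of $p$-power conductor with $\eta\chi(-1)=(-1)^{n+1}$,
$$L_p(\eta,-n-\chi)=(1-\eta\chi(p)p^n)L(\eta\chi,-n).$$
On the other half of $\mathcal W$ it is determined by
$$L_p(\eta,1-\sigma)=i^{a_\eta}\mathfrak g(\bar\eta)^{-1}N_\eta^\sigma\,L_p(\bar\eta,\sigma).\tag{2.2.1}$$
It is an Iwasawa function, apart from poles at $0$ and $1$ when $\eta=1$. We write $L_p(\psi,\cdot)$ for $L_p(\psi_0,\cdot)$, and
$$L_p^{(N)}(\psi,\sigma)=L_p(\psi,\sigma)\prod_{\ell\mid N}(1-\psi_0(\ell)\ell^{-\sigma}).$$

Let $\chi$ have $p$-power conductor $M>1$, and suppose that the character $\xi=\psi\chi$ modulo $NM$ is even. Consider the circular unit
$$\mathbf c=\sum_{a\in(\mathbb Z/NM)^\times}(1-\mathbf e(a/NM))\otimes\xi(a)\in\overline{\mathbb Q}^\times\otimes\mathbb C.$$
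Extending logarithms linearly, we have
$$\log|\mathbf c|=-2L'(\xi,0),\qquad\log_p\mathbf c=-i^{a_\psi}\psi(M)\mathfrak g(\chi)L_p^{(N)}(\psi,-\chi).\tag{2.2.2}$$
The first formula is Dirichlet's. For $\psi$ primitive, the second is Leopoldt's formula $\log_p\mathbf c=-\mathfrak g(\xi)L_p(\bar\psi,1+\chi)$ [Was, Theorem 5.18] combined with (2.2.1). In general the distribution relation supplies the Euler factors.

For integers $\tau,n$, put $\Delta=N^2\tau^2-4Nn$, and let $\nu(c)$ be the number of $a$ modulo $c$ with $Na^2-N\tau a+n\equiv0$. For $(c,N)=1$ this is the number of $b$ modulo $2c$ with $b^2\equiv\Delta\pmod{4c}$. Twisting [Zag, Proposition 3] by any character $\xi$ whose modulus is divisible by $N$ therefore gives
$$L(\xi^2,2s)\sum_{c\ge1}\xi(c)\nu(c)c^{-s}=L(\xi,s)H(\xi,\Delta,s).\tag{2.2.3}$$
Here $H(\xi,0,s)=L(\xi^2,2s-1)$. If $\Delta=\Delta_0\mathfrak f^2\neq0$, with $\Delta_0$ the discriminant and $\epsilon$ the character of $\mathbb Q(\sqrt\Delta)$, then
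$$H(\xi,\Delta,s)=L(\xi\epsilon,s)\sum_{de\mid\mathfrak f}\operatorname{m\ddot ob}(d)\,\xi\epsilon(d)d^{-s}\,\xi(e)^2e^{1-2s}.\tag{2.2.4}$$

We abbreviate $H(\Delta)=H(\psi,\Delta,-r)$. *This vanishes for $\Delta>0$.* Indeed $L(\psi\epsilon,s)$ has a trivial zero at $-r$, unless $r=0$ and $\psi\epsilon$ is principal. In that case $N>1$, and an omitted Euler factor gives the zero.

### 2.3. The $p$-adic Rankin–Selberg $L$-function

For $U$ small, $L_p^{\rm geom}=L_p^{\rm geom}(F,F)$ is the analytic function on $U\times U\times\mathcal W$ whose value at integers $t_1,t\ge0$ and $t+2\le s\le t_1+1$ is
$$\frac{\prod_{x\in\{\alpha,\beta\}}\bigl(1-\frac{p^{s-1}}{\alpha_1x}\bigr)\bigl(1-\frac{\beta_1x}{p^s}\bigr)}{E_1E_1^*}\cdot\frac{\Gamma_{\mathbb C}(s)\Gamma_{\mathbb C}(s-t-1)L(f_{t_1},f_t,s)}{2^{t_1+3}(-i)^{t_1-t}\langle f_{t_1},f_{t_1}\rangle}.\tag{2.3.1}$$
The subscript $1$ refers to $f_{t_1}$, and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. In [AL] Petersson products are taken on $\Gamma_1(N)$. We take them on $\Gamma_0(N)$, which rescales both sides of Theorem 1 equally.

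Put $\phi(a)=\sum_{d\bmod N}\psi^2(d)\mathbf e(ad/N)$. For $l,\rho\in\mathcal W$ with $l$ even, define
$$G_l=N^{-l}\sum_{p\nmid am}\phi(a)a^{l-1}q^{am},\qquad\mathcal E_\rho=\sum_{p\nmid am}\phi(a)a^{-1}\rho(N^2m/a)\,q^{am}.$$
For integers $l\ge4$, the series $G_l$ is the $p$-depletion of
$$\frac{\Gamma(l)}{2(-2\pi i)^l}\sum_{(m,d)\ne0}\psi^2(d)(Nmz+d)^{-l}.$$
The $G_l$ form an overconvergent family of weight $l$ and character $\bar\psi^2$ [Loe, §3]. They vanish at the multiplicative cusps, since $U_pG_l=0$. We have $\mathcal E_n=\theta^nG_{-2n}$ for $n\ge0$. Hence $\mathcal E_\rho$ is a $p$-adic modular form of weight $0$, and its value at an ordinary point over $\overline{\mathbb Q}_p$ is an Iwasawa function of $\rho$.

For forms of integer weights $w$ and $l$, the Rankin–Cohen bracket
$$[h,g]_r=\sum_{b=0}^r(-1)^b\binom{w+r-1}{r-b}\binom{l+r-1}b\theta^bh\cdot\theta^{r-b}g$$
is an algebraic bidifferential operator on modular curves, logarithmic at the cusps. So for every $w$ we have a continuous map $D:\mathcal S_w(\psi)\to\mathcal S_w(\bar\psi)$,
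$$Dh=[h,G_{-2r}]_r=\sum_{b=0}^r\binom{w+r-1}{r-b}\binom{r+b}b\,\theta^{r-b}G_{-2r}\cdot\theta^bh.\tag{2.3.2}$$

**Proposition 2.3.1.** *We have $\binom trL_p^{\rm geom}(t,t,j+1)=\lambda^*(Df_\alpha)$.*

*Proof.* Let $t_1\in U\cap\mathbb N$ be large, and put $l=t_1-t-2r$. The classical Rankin–Selberg formula [Loe, Proposition 2.10], written on $\Gamma_0(N)$, says that $\lambda^*_{t_1}(\Pi(f_\alpha\,\delta^rG_l))$ is the quantity (2.3.1) at $s=t_1+1-r$.

The bracket is unchanged when $\theta$ is replaced by $\delta$, and $\Pi$ kills the image of $\delta$. Vandermonde's identity therefore gives $[f_\alpha,G_l]_r=\binom{t_1}r\Pi(f_\alpha\,\delta^rG_l)$, and so
$$\binom{t_1}rL_p^{\rm geom}(t_1,t,t_1+1-r)=\lambda^*_{t_1}\bigl([f_\alpha,G_{t_1-t-2r}]_r\bigr).$$

By [Urb, §3.3] (see [Loe, §4]), the projections form a meromorphic family of overconvergent cusp forms over $U$, and the $\lambda^*_{t_1}$ are specialisations of an $\mathcal O(U)$-linear eigenfunctional. The family of brackets has no poles, because its $q$-expansion has none. Both sides are thus analytic in $t_1$, and we may put $t_1=t$. ∎

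## 3. A $p$-adic trace formula

### 3.1. Hecke correspondences and CM points

For $n\ge1$ prime to $N$, let $\mathcal M_n$ be the set of matrices
$$\gamma=\begin{pmatrix}Na&b\\Nc&Nd\end{pmatrix},\qquad a,b,c,d\in\mathbb Z,\quad\det\gamma=Nn.$$
Let $\mathcal M_n^0$ be the subset where $p\mid c$ and $p\nmid a$. Define $R_n:\mathcal S_w(\bar\psi)\to\mathcal S_w(\psi)$ by
$$R_nh=\sum_{\gamma\in\Gamma_0(Np)\backslash\mathcal M_n^0}\psi(c)\,h|\gamma.$$
Then $R=R_1$ is the Atkin–Lehner isomorphism, given on forms of level $N$ by $\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$. Multiplying cosets gives $R_n=T_nR=\psi(n)RT_n$. In particular, $\lambda\circ R$ is a non-zero multiple of $\lambda^*$.

Now suppose $p\mid n$. An element of $\mathcal M_n^0$ then has trace $N\tau$ with $p\nmid\tau$. Call $\tau$ *admissible* if $p\nmid\tau$ and $\Delta<0$. For such $\tau$, write
$$x^2-N\tau x+Nn=(x-u)(x-v),\qquad u\in\mathbb Z_p^\times,\quad v\in p\mathbb Z_p.$$
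Let $\mathcal C$ be the finite set of $\Gamma_0(N)$-conjugacy classes of $\gamma\in\mathcal M_n$ such that $\gamma\binom{z_\gamma}1=v\binom{z_\gamma}1$ for some $z_\gamma$ in the upper half plane $\mathcal H$. Let $\Gamma_\gamma$ be the centraliser of $\gamma$ in $\Gamma_0(N)$.

Attach to $\gamma$ the curve $A=\mathbb C/(\mathbb Zz_\gamma+\mathbb Z)$ and the subgroup $C=\langle1/N\rangle$. This identifies $\mathcal C$ with the isomorphism classes of pairs $(A,C)$ with $C$ cyclic of order $N$, $v\in\operatorname{End}A$ and $vA[N]\subset C\subset\ker v$. Here endomorphisms are named by their action on the tangent space, and $\Gamma_\gamma=\operatorname{Aut}(A,C)$. These curves have ordinary reduction, and the multiplicative part of $A[p^\infty]$ is the part killed by powers of $v$.

Since $u\not\equiv v\pmod p$, each $\gamma$ is diagonalisable over $\mathbb Z_p$, and $\Gamma_0(N)$ is dense in $\mathrm{SL}_2(\mathbb Z_p)$. This gives the following fact.

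> (∗) Let $m\ge0$ and $m'\ge1$. Each class in $\mathcal C$ has a representative with $p^m\mid b$, $p^{m'}\mid c$ and $p\nmid a$. It is unique up to conjugation by $\Gamma_0(Np^{m'})\cap\Gamma^0(p^m)$, and this group contains $\Gamma_\gamma$.

**Definition 3.1.1.** For $\tau$ admissible, put
$$S(\tau,n;\rho)=\sum_{\gamma\in\mathcal C}\frac{\psi(c)}{|\Gamma_\gamma|}\,\mathcal E_\rho(z_\gamma).$$
The summands are independent of the representatives, because $\mathcal E_\rho$ has character $\bar\psi^2$.

### 3.2. A fixed point lemma

Let $W$ be a connected smooth affinoid curve over $\mathbb C_p$, with a finite set of cusps and a line bundle $\mathcal L$. Let $p_1,p_2:Y\to W$ be maps from a smooth curve, with $p_1$ finite and the image of $p_2$ relatively compact. Assume that the cusps have the same preimage under both maps, that both are étale elsewhere, and that there are finitely many *fixed points* $x$, meaning $p_1(x)=p_2(x)$.

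A differential operator $B:p_2^*\mathcal L\to p_1^*\mathcal L$, logarithmic at the cusps, gives a compact operator $\Psi_B=p_{1*}\circ B\circ p_2^*$ on $V=H^0(W,\mathcal L)$. It has a trace in the sense of [Ser].

**Lemma 3.2.1.** *We have $\operatorname{Tr}\Psi_B=\sum_x\operatorname{tr}_x(B)$, summed over the fixed points. For $B$ of bounded order, $\operatorname{tr}_x(B)$ is a linear function of a finite jet of $B$ at $x$. Moreover:*

*(i) Suppose that $x$ is not a cusp and that, in some formal coordinate $Z$ and trivialisation of $\mathcal L$, the branch of $\Psi_B$ at $x$ is $h\mapsto(Z^a\partial_Z^bh)(\mu Z)$ with $\mu\ne1$. Then $\operatorname{tr}_x(B)$ equals $b!\,\mu^b/(1-\mu)^{b+1}$ if $a=b$, and $0$ otherwise.*

*(ii) Suppose that $x$ is a cusp, that the ramification indices $e_1,e_2$ of $p_1,p_2$ at $x$ differ, and that the coefficients of the logarithmic operator $B$ vanish at $x$. Then $\operatorname{tr}_x(B)=0$.*

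*Proof.* Write $\operatorname{tr}(B)=\operatorname{Tr}\Psi_B$. For a logarithmic differential operator $P$ on $\mathcal L$, the identity $\operatorname{Tr}(P\Psi_B)=\operatorname{Tr}(\Psi_BP)$ reads
$$\operatorname{tr}(p_1^*P\circ B)=\operatorname{tr}(B\circ p_2^*P).\tag{3.2.1}$$
When $P$ is a function, this says that $(p_1^*P-p_2^*P)B$ has the same trace as $[B,p_2^*P]$, which has lower order. The functions $p_1^*P-p_2^*P$ generate the ideal $I$ of the fixed locus. By induction on $b$, the functional $\operatorname{tr}$ therefore kills $I^{b+1}$ times any operator of order at most $b$. The Chinese remainder theorem gives the decomposition into the $\operatorname{tr}_x$. By approximation, each $\operatorname{tr}_x$ satisfies (3.2.1) for formal operators.

Choose $g\in\mathcal O(W)$ with a simple zero at $p_1(x)$. Let $m\in\mathbb Z$ be such that $B_m=p_1^*g^{-m}\circ B\circ p_2^*g^m$ is regular at $x$. Without changing any given jet at $x$, we may make $B$ vanish to high order at all other fixed points and all other zeros of $p_1^*g\cdot p_2^*g$. Then $\Psi_B$ acts on $g^mV$, with trace $\operatorname{tr}_x(B_m)$. Hence
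$$\operatorname{tr}_x(B)-\operatorname{tr}_x(B_m)=\begin{cases}\operatorname{Tr}(\Psi_B\mid V/g^mV)&m>0,\\-\operatorname{Tr}(\Psi_B\mid g^mV/V)&m<0.\end{cases}\tag{3.2.2}$$
Only the branch at $x$ acts on these finite-dimensional quotients.

For (i), denote the local trace by $[a,b]$. Formula (3.2.2) with $m=1$ gives $(1-\mu)[0,0]=1$. Formula (3.2.1), with $P=\partial_Z$ and $P=Z$, gives
$$[0,b+1]=\mu[0,b+1],\qquad(1-\mu)[a+1,b]=\mu b\,[a,b-1].$$
These recursions yield the stated values.

For (ii), take $m(e_2-e_1)$ large and positive. Then $B_m$ vanishes to high order at $x$, so $\operatorname{tr}_x(B_m)=0$. For $a$ between $0$ and $m$, the branch at $x$ sends a section of order $a$ to one of order greater than $ae_2/e_1\ge a$. So the right side of (3.2.2) vanishes too. ∎

### 3.3. The trace of $R_nD$

**Theorem 3.3.1.** *For every $w\in\mathbb Z$, and every $n$ divisible by $p$ and prime to $N$,*
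$$\operatorname{Tr}(R_nD\mid\mathcal S_w(\psi))=-\sum_{\tau\text{ admissible}}(u-v)^rS(\tau,n;r)\operatorname*{Res}_{x=u}\frac{x^{w+r-1}\,dx}{(x^2-N\tau x+Nn)^{r+1}}.$$

*Proof.* The group $\Gamma'=\Gamma(4N)\cap\Gamma_0(p)$ is torsion-free and normal in $\Gamma_0(Np)$; let $\iota$ be its index. Take for $W$ our strict neighbourhood in the modular curve of $\Gamma'$, and $\mathcal L=\omega^w$. Take for $Y$ the correspondence $p_1=z$, $p_2=\gamma z$, for $\gamma\in\Gamma'\backslash\mathcal M_n^0$. Since $p\mid n$, the map $p_2$ lands in a strictly smaller neighbourhood. The operator
$$h\longmapsto\iota^{-1}\sum_{\gamma\in\Gamma'\backslash\mathcal M_n^0}\psi(c)\,(Dh)|\gamma$$
maps $V$ into $\mathcal S_w(\psi)$ and equals $R_nD$ there. So it has the trace we want.

A fixed cusp comes from a matrix $\gamma$ with integer eigenvalues, and $e_1/e_2$ is their ratio. Exactly one eigenvalue is divisible by $p$, so $e_1\ne e_2$. Since $G_{-2r}$ vanishes at the cusps of $W$, these points contribute nothing.

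The other fixed points are the $\Gamma'$-conjugacy classes of elliptic $\gamma\in\mathcal M_n^0$ whose fixed point $z_\gamma$ lies in $W$. The endomorphism $Ncz_\gamma+Nd$ kills the level subgroup $\langle1/p\rangle$. So $z_\gamma$ lies in $W$ exactly when this endomorphism is $v$. By (∗), each class in $\mathcal C$ accounts for $\iota/|\Gamma_\gamma|$ fixed points.

On the formal neighbourhood of $z_\gamma$, choose a horizontal symplectic basis $\omega_1,\omega_2$ of $H^1_{\rm dR}$ which diagonalises $v$ at $z_\gamma$, with $\omega_1$ in the Hodge line there. The Hodge line is spanned by $\omega_1+Z\omega_2$, which defines a coordinate $Z$ and a trivialisation of $\omega$. The unit-root line is horizontal and stable under endomorphisms, so it is spanned by $\omega_2$. The operator $\theta$ is the Gauss–Manin connection followed by the unit-root splitting [Katz], so it becomes $\partial_Z$.

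The isogeny attached to $\gamma$ is horizontal, and diagonal in this basis. So $h\mapsto h|\gamma$ is a constant multiple of $h\mapsto h(\mu Z)$. Both constants can be read off on $\mathcal H$: the multiple is $(uv)^{w-1}v^{-w}$, and $\mu$ is the derivative of $\gamma$ at $z_\gamma$, namely $u/v$.

The coefficient of $Z^b$ in $\theta^{r-b}G_{-2r}$ is $\mathcal E_r(z_\gamma)/b!$. By (2.3.2) and Lemma 3.2.1(i), the local term is $\iota^{-1}\psi(c)\mathcal E_r(z_\gamma)$ times
$$\frac{u^{w-1}}v\sum_b\binom{w+r-1}{r-b}\binom{r+b}b\frac{\mu^b}{(1-\mu)^{b+1}}=-\sum_b\binom{w+r-1}{r-b}\binom{-r-1}b\frac{u^{w-1+b}}{(u-v)^{b+1}}.$$
Expanding $x^{w+r-1}(x-v)^{-r-1}$ about $x=u$ shows that this is $-(u-v)^r$ times the residue in the statement. ∎

Let $P(\tau,n)$ be the coefficient of $X^j$ in $(1-N\tau X+NnX^2)^{-r-1}$. For $T\in U_p\mathbb T$, put
$$\mathfrak t(T)=\operatorname{Tr}(TRD\mid\mathcal S_{t+2}(\psi))-N^{t+1}\operatorname{Tr}(TRD\mid\mathcal S_{-t}(\psi)).$$

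**Corollary 3.3.2.** *For $p\mid n$ we have*
$$\mathfrak t(T_n)=-\sum_{\tau\text{ admissible}}(u-v)^rS(\tau,n;r)P(\tau,n).$$

*Proof.* The substitution $x\mapsto Nn/x$ shows that $-(Nn)^{t+1}$ times the residue at $u$ for $w=-t$ is the residue at $v$ for $w=t+2$. Expanding at infinity shows that the residues at $u$ and $v$ add up to $P(\tau,n)$. ∎

## 4. Elliptic units and the CM sums

**Theorem 4.0.1.** *For $\tau$ admissible we have $(u-v)^rS(\tau,n;r)=\mathcal K\,N^rH(\Delta)$, where*
$$\mathcal K=\tfrac18\,i^{a_\psi}(1-\psi(p)p^r)\,L_p^{(N)}(\psi,-r).$$

The proof occupies this section. Replacing $\gamma$ by $-\gamma$ changes neither side, so we may assume $\operatorname{Im}v>0$. Since $\operatorname{Im}v=Nc\operatorname{Im}z_\gamma$, the set $\mathcal C$ then consists of all classes with trace $N\tau$ and $c>0$.

Let $\rho$ vary in the half of $\mathcal W$ where $\rho(-1)=\psi(-1)$. In (2.2.4), replace the Dirichlet $L$-function by its $p$-adic counterpart. This gives a function of $\rho$ with value $H(\psi\chi,\Delta,0)$ at each $\chi\ne1$ of finite order. Since $\Delta$ is a non-zero square modulo $p$, its value at $r$ is $(1-\psi(p)p^r)H(\Delta)$.

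Both sides of the theorem are thus values at $\rho=r$ of quotients of Iwasawa functions. By Weierstrass preparation, it suffices to prove
$$\chi\Bigl(\frac{u-v}N\Bigr)S(\tau,n;\chi)=\tfrac18\,i^{a_\psi}L_p^{(N)}(\psi,-\chi)\,H(\xi,\Delta,0)\tag{4.0.1}$$
for every $\chi$ of $p$-power conductor $M>1$ such that $\xi=\psi\chi$ is even.

### 4.1. An elliptic unit

For $0\le x<1$, the Siegel function is
$$g_{x,x'}(z)=q^{B_2(x)/2}\prod_{m\ge0}\bigl(1-q^{m+x}\mathbf e(x')\bigr)\bigl(1-q^{m+1-x}\mathbf e(-x')\bigr).$$
Modulo roots of unity, its value depends only on the curve $A=\mathbb C/(\mathbb Zz+\mathbb Z)$ and the non-zero torsion point $xz+x'$, compatibly with the Galois action [Kato, §1]. If $A$ has complex multiplication and the point has order divisible by $p$, the value is a unit away from $p$ [KL, Chapter 2, Theorem 2.2].

Put $Q_\gamma(m,e)=c\,|Nmz_\gamma+e|^2=-Nbm^2+N(a-d)me+ce^2$, and
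$$\mathbf u=\sum_{\gamma\in\mathcal C}\frac1{|\Gamma_\gamma|}\sum_{\substack{m\bmod M\\e\bmod NM}}g_{m/M,\,e/NM}(z_\gamma)\otimes\xi(Q_\gamma(m,e))\in\overline{\mathbb Q}^\times\otimes\mathbb C.$$
The inner sum runs over the points $P=(Nmz_\gamma+e)/NM$ with $MP\in C$. Only points of exact order $NM$ have non-zero coefficient, and the other terms are omitted.

If $N\tilde P=P$, the Weil pairing of $v\tilde P$ and $\tilde P$ on $A[N^2M]$ is $\mathbf e(Q_\gamma(m,e)/NM)$, up to the sign convention for the pairing. Let $K=\mathbb Q(\sqrt\Delta)$. An element of $G_K$ which raises roots of unity to the power $h$ therefore permutes the triples $(A,C,P)$ and multiplies $Q_\gamma$ by $h$ modulo $NM$. So it multiplies $\mathbf u$ by $\bar\xi(h)$, as it does $\mathbf c$.

The inertia groups above $p$ lie in $G_K$, and $\xi$ is non-trivial on them. Hence $\mathbf u$ and $\mathbf c$ also have valuation zero above $p$, and both lie in $\overline{\mathbb Z}^\times\otimes\mathbb C$.

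The map $\log|\cdot|$ is injective on each $G_K$-eigenspace of $\overline{\mathbb Z}^\times\otimes\mathbb C$. Indeed, $G_K$ is transitive on the archimedean places of $\overline{\mathbb Q}$, and the logarithmic embedding of the units is injective.

### 4.2. The complex logarithm

Kronecker's second limit formula states that
$$\sum_{m,e\in\mathbb Z}|(m+x)z+e+x'|^{-2s}=-2s\log|g_{x,x'}(z)|+O(s^2).$$
So $-2\log|\mathbf u|$ is the derivative at $s=0$ of
$$\sum_{\gamma\in\mathcal C}\frac1{|\Gamma_\gamma|}\sum_{(m,e)\ne0}\xi(Q_\gamma(m,e))\,Q_\gamma(m,e)^{-s}.$$

Only terms with $(e,N)=1$ contribute. Removing $\gcd(m,e)$ produces a factor $L(\xi^2,2s)$. For coprime $Nm$ and $e$, the number $Q_\gamma(m,e)$ is the parameter $c$ of $\gamma_0\gamma\gamma_0^{-1}$, where $\gamma_0\in\Gamma_0(N)$ has bottom row $(Nm,e)$. In this way each orbit of the translations $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ in the class of $\gamma$ is obtained $|\Gamma_\gamma|$ times. In total there are $\nu(c)$ orbits with a given $c>0$, indexed by $a$ modulo $c$.

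By (2.2.3), the series is therefore $L(\xi,s)H(\xi,\Delta,s)$. Comparing with (2.2.2) and using the injectivity above, we obtain
$$\mathbf u=\tfrac14H(\xi,\Delta,0)\,\mathbf c.\tag{4.2.1}$$

### 4.3. The $p$-adic logarithm

Let $\mathcal I$ be the locus in $Y_1(NM^2)$ where the curve has good ordinary reduction and the marked subgroup of order $M^2$ is multiplicative. Its reduction is an Igusa curve, so the $q$-expansion map is an isometry on $\mathcal O(\mathcal I)$. We claim that on $\mathcal I$
$$\sum_{m,e}\chi(me)\psi^2(e)\log_pg_{m/M,\,e/NM}(Mz)=-2\psi^2(M)\bar\chi(N)\mathfrak g(\chi)\,\mathcal E_\chi(z).\tag{4.3.1}$$

For fixed $m$ and fixed $e$ modulo $N$, the coefficients sum to zero. So the left side is a combination of logarithms of quotients of two Siegel functions with the same $m$ and the same $e$ modulo $N$. A power of such a quotient is a function on $Y_1(NM^2)$ whose $q$-expansion is $1$ modulo the maximal ideal. Its logarithm is therefore a convergent series in $\mathcal O(\mathcal I)$. We may thus check (4.3.1) on $q$-expansions, where it follows from
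$$\sum_{e\bmod NM}\psi^2\chi(e)\,\mathbf e(ae/NM)=\psi^2(M)\chi(N)\mathfrak g(\chi)\,\bar\chi(a)\phi(a).$$

By (∗), choose the representatives with $\gamma\equiv\operatorname{diag}(u,v)\pmod M$. Then
$$\xi(Q_\gamma(m,e))=\psi(c)\,\chi(u-v)\,\chi(me)\psi^2(e).$$
Let $\gamma'$ be obtained from $\gamma$ by replacing $(b,c)$ with $(b/M,Mc)$. Then $z_\gamma=Mz_{\gamma'}$, and $z_{\gamma'}\in\mathcal I$ because a power of $v$ kills the point $1/M^2$. By (∗) again, $\gamma\mapsto\gamma'$ permutes $\mathcal C$ and preserves $|\Gamma_\gamma|$. Evaluating (4.3.1) at the points $z_{\gamma'}$ gives
$$\log_p\mathbf u=-2\psi(M)\mathfrak g(\chi)\,\chi\Bigl(\frac{u-v}N\Bigr)S(\tau,n;\chi).$$
Together with (4.2.1) and (2.2.2), this proves (4.0.1), and hence the theorem. ∎

## 5. A kernel for the symmetric square

Put
$$A(n)=\sum_{\tau:\ \Delta\le0}P(\tau,n)H(\Delta).$$
The following is the level $N$ form of a formula of Zagier [Zag].

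**Theorem 5.0.1.** *There is a form $\Phi\in M_{t+2}(N,\bar\psi)$ with $a_n(R\Phi)=-N^rA(n)$ for all $n\geq1$, and*
$$\langle\Phi,f^*\rangle=\binom tr\frac{2\,(2\pi i)^r\,j!}{(4\pi)^{t+1}}\,L^{\rm imp}(\operatorname{Sym}^2f,j+1).$$

### 5.1. A Jacobi Eisenstein series

Let $\mathrm{SL}_2(\mathbb Z)$ act in weight $r+2$ and index $1$:
$$(\varphi|\gamma)(z,X)=(cz+d)^{-r-2}\,\mathbf e\Bigl(\frac{-cX^2}{cz+d}\Bigr)\varphi\Bigl(\gamma z,\frac X{cz+d}\Bigr).$$
Put $\vartheta=\sum_{m\in\mathbb Z}\mathbf e(m^2z+2mX)$ and $B=(s-r-1)/2$. For $\operatorname{Re}s$ large, define
$$J_s=L(\psi^2,2s)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\psi(d)\,(y^B\vartheta)|\gamma,$$
where $\Gamma_\infty\ni-1$ is the stabiliser of $\infty$. The two components of its theta decomposition [EZ, §5] are real-analytic Eisenstein series of weight $r+\frac32$. So $J_s$ continues meromorphically in $s$, and away from poles its components have locally uniform polynomial growth at the cusps [Shi85].

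**Lemma 5.1.1.** *The series $J_s$ is regular at $s=-r$, and*
$$J_{-r}\Big|\begin{pmatrix}0&-1\\1&0\end{pmatrix}=-\frac{2\pi(-2i)^r}N\sum_{n,\tau:\ \Delta\le0}H(\Delta)\,\mathbf e(nz/N+\tau X).$$

*Proof.* The translate of $J_s$ is a sum over coprime bottom rows $(c,Nd)$ with $c>0$, weighted by $\psi(c)$. If $N=1$ there is also the term $\zeta(2s)y^B\vartheta$, which vanishes at $s=-r$ since then $r>0$.

Put $Z=z+Nd/c$ and choose $a$ with $aNd\equiv1\pmod c$. The term indexed by $(c,d,m)$ is
$$\psi(c)c^{-s-1}\mathbf e(am^2/c)\cdot y^BZ^{-r-2}|Z|^{-2B}\,\mathbf e\bigl(-(X-m/c)^2/Z\bigr).$$
Apply Poisson summation to $d$ and $m$ in their classes modulo $c$. The coefficient of $\mathbf e(nz/N+\tau X)$ becomes the product of a sum and an integral.

The sum is
$$L(\psi^2,2s)\sum_{c\ge1}\psi(c)c^{-s-1}\sum_{d\in(\mathbb Z/c)^\times}\ \sum_{m\bmod c}\mathbf e\Bigl(\frac{am^2-\tau m+nd}c\Bigr).$$
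Substituting $m=Ndx$ turns the numerator into $d(Nx^2-N\tau x+n)$. Evaluating the Ramanujan sum over $d$ shows that the inner double sum is $c\sum_{e\mid c}\operatorname{m\ddot ob}(c/e)\nu(e)$. By (2.2.3), the whole expression is $H(\psi,\Delta,s)$.

After the Gaussian integration in $X$, the integral is
$$\frac{y^B}{N(2i)^{1/2}}\int_{\operatorname{Im}Z=y}Z^{-B'}\bar Z^{-B}\,\mathbf e\Bigl(\frac{\Delta Z}{4N^2}\Bigr)dZ,\qquad B'=B+r+\tfrac32.$$
As a function of independent variables $(B',B)$, it is entire for $\Delta\ne0$. For $\Delta=0$ it is an entire function times $\Gamma(B'+B-1)$ [Miy, Theorem 7.2.5]. So it is regular at $s=-r$, where $(B',B)=(1,-r-\frac12)$. All Fourier coefficients are therefore regular at $s=-r$, and hence so is $J_s$.

The terms with $\Delta>0$ vanish, because $H(\Delta)=0$. For $\Delta\le0$, take $B'=1$ and $\operatorname{Re}B$ large, write $\bar Z=Z-2iy$, and close the contour downwards. The contour integral equals $-2\pi i(-2iy)^{-B}$. Continuing to $B=-r-\frac12$ gives the stated constant. ∎

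### 5.2. Proof of Theorem 5.0.1

We shall use twice the binomial expansion
$$[X^j]\,(1-\tau X+nX^2)^{-e}=\sum_m\frac{\Gamma(e+j-m)}{\Gamma(e)\,m!\,(j-2m)!}\,(-n)^m\tau^{j-2m}.\tag{5.2.1}$$

Let $\mathcal T\varphi$ be the coefficient of $X^j$ in $e^{\pi X^2/y}\varphi$. The map $\mathcal T$ carries the above action to the usual action in weight $r+2+j=t+2$. So $\mathcal TJ_{-r}$ is nearly holomorphic of weight $t+2$ and degree at most $j/2$. Since $t+2>j$, we may form $\Phi_0=\Pi\mathcal TJ_{-r}\in M_{t+2}(N,\bar\psi)$.

The projection $\Pi$ replaces $y^{-m}q^n$ by $(4\pi n)^m\frac{(t-m)!}{t!}q^n$. By (5.2.1) with $e=r+1$,
$$\Pi\mathcal T\,\mathbf e(nz/N+\tau X)=\frac{(2\pi i)^jr!}{t!}\,N^{-j}P(\tau,n)\,q^{n/N}.$$
Lemma 5.1.1 now gives
$$a_n(R\Phi_0)=-C_0N^rA(n),\qquad C_0=2\pi(-2i)^r(2\pi i)^j\,r!/t!.$$

For $\operatorname{Re}s$ large, unfolding gives
$$\langle\mathcal TJ_s,f^*\rangle=2L(\psi^2,2s)\sum_{n\ge1}a_{n^2}(f)\sum_m\frac{(4\pi in)^{j-2m}\pi^m}{m!\,(j-2m)!}\int_0^\infty y^{B+t-m}e^{-4\pi n^2y}\,dy$$
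$$=\frac{2(4\pi i)^j}{(4\pi)^{B+t+1}}\,L^{\rm imp}(\operatorname{Sym}^2f,s+t+1)\sum_m\frac{(-1/4)^m\,\Gamma(B+t+1-m)}{m!\,(j-2m)!}.$$
Continue this to $s=-r$, where $B+t+1=j+\frac12$. By (5.2.1) with $(e,\tau,n)=(\frac12,1,\frac14)$, the last sum is $2^{-j}\sqrt\pi$. Hence
$$\langle\Phi_0,f^*\rangle=(i/2)^jL^{\rm imp}(\operatorname{Sym}^2f,j+1),$$
and $\Phi=\Phi_0/C_0$ has both required properties. ∎

## 6. Factorisation and interpolation on the odd half of weight space

### 6.1. Comparison of the two formulae

Let $A^\flat(n)$ be the part of the sum $A(n)$ with $p\nmid\tau$. Corollary 3.3.2 and Theorem 4.0.1 give
$$\mathfrak t(T_n)=-\mathcal KN^rA^\flat(n)\qquad(p\mid n).\tag{6.1.1}$$

Put $\eta=\psi(p)^2p^{2r+1}$. By (2.2.4), every discriminant $\Delta$ satisfies
$$H(p^4\Delta)=(1+\eta)H(p^2\Delta)-\eta H(\Delta).$$
If $\Delta$ is a non-zero square modulo $p$, we also have $H(p^2\Delta)=(1+\eta-\psi(p)p^r)H(\Delta)$. Moreover $P(p\tau,p^2n)=p^jP(\tau,n)$. Collecting the terms with $p\mid\tau$ therefore gives
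$$A(p^4n)-A^\flat(p^4n)=p^j\bigl((1+\eta)A(p^2n)-\psi(p)p^rA^\flat(p^2n)-\eta p^jA(n)\bigr).$$
By (6.1.1) and Theorem 5.0.1, it follows that
$$\mathfrak t\bigl(T\,U_p^2(U_p^2-\psi(p)p^t)\bigr)=\mathcal K\,a_1\bigl(T(U_p^2-p^j)(U_p^2-\eta p^j)R\Phi\bigr)\tag{6.1.2}$$
for $T=T_n$, and hence for all $T\in\mathbb T$.

### 6.2. Proof of Theorems 1(a) and 2

The part of $\mathcal S_{t+2}(\psi)\oplus\mathcal S_{-t}(\psi)$ of slope at most $v_p(\alpha)$ is finite-dimensional. By Lemma 2.1.1, some $e\in\mathbb T$ acts on it as the projector onto $f_\alpha$. On the complement, $U_p$ has spectral radius less than $|\alpha|_p$. So $\alpha^{-m}U_p^me$ converges in operator norm to $h\mapsto\lambda(h)f_\alpha$ on the first summand, and to $0$ on the second.

The trace of a $p$-adic compact operator is continuous in this norm [Ser]. Put $T=\alpha^{-m}U_p^me$ in (6.1.2), let $m\to\infty$, and divide by $\alpha^4$. Since $\alpha\beta=\psi(p)p^{t+1}$, we obtain
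$$E\cdot\lambda(RDf_\alpha)=\mathcal K\Bigl(1-\frac{p^j}{\alpha^2}\Bigr)\Bigl(1-\frac{\beta^2}{p^{j+1}}\Bigr)\lambda(R\Phi).$$

Here $E\ne0$, because $\alpha$ and $\beta$ have the same complex absolute value. Replace $\lambda\circ R$ by $\lambda^*$ on both sides. Apply Proposition 2.3.1 on the left, and (2.1.1) and Theorem 5.0.1 on the right. As $\psi(p)p^r=\alpha\beta/p^{j+1}$, the result is
$$L_p^{\rm geom}(t,t,j+1)=L_p^{(N)}(\psi,-r)\,\frac{\bigl(1-\frac{p^j}{\alpha^2}\bigr)\bigl(1-\frac{\alpha\beta}{p^{j+1}}\bigr)\bigl(1-\frac{\beta^2}{p^{j+1}}\bigr)}{EE^*}\cdot\frac{i^{a_\psi}(2\pi i)^r\,j!}{4(4\pi)^{t+1}\langle f,f\rangle}\,L^{\rm imp}(\operatorname{Sym}^2f,j+1).$$
Theorems 1(a) and 2 therefore hold for the meromorphic function
$$L_p^{\rm imp}(\operatorname{Sym}^2F)(\kappa,\sigma):=\frac{L_p^{\rm geom}(F,F)(\kappa,\kappa,\sigma)}{L_p(\psi,\sigma-\kappa-1)}.\qquad∎$$

*Remark.* The following check on the constant is not part of the proof. Take $N=1$ and $f$ ordinary. Then $G_l=E_l(z)-E_l(pz)$, where $E_l$ is the ordinary Eisenstein family with constant term $\frac12\zeta_p(1-l)$. So
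$$L_p^{\rm geom}(t+l,t,t+l+1)=\Bigl(1-\frac{\alpha(t)}{\alpha(t+l)}\Bigr)\lambda_{t+l}(f_\alpha E_l),$$
which tends to $-\frac12(1-\frac1p)\alpha'/\alpha$ as $l\to0$. Hence $L_p^{\rm imp}(\operatorname{Sym}^2F)$ has $\sigma$-derivative $\frac12\alpha'/\alpha$ at its trivial zero $(t,t+1)$. The expression in Theorem 1(a), with its vanishing factor deleted, equals $\frac14$. The ratio $2\alpha'/\alpha$ is, up to the sign convention, the known $\mathcal L$-invariant of the symmetric square (see [Das]).

## 7. The functional equation and the even half

Suppose that $\psi$ and $\psi^2$ have conductor $N$. At each $\ell\mid N$, the local representation of $f_t$ is then the sum of an unramified and a ramified character, and the imprimitive $L$-functions agree with the primitive ones. The deduction below is formal, and follows [AL, §10].

### 7.1. Proof of Theorem 3

The $\varepsilon$-factor of $f_{t_1}\otimes f_t$ is a constant times a monomial in the quantities $\ell^s$, $\ell^{t_1}$, $\ell^t$, $a_\ell(f_{t_1})$ and $a_\ell(f_t)$ for $\ell\mid N$. So it extends to an analytic function $\varepsilon$ on $U\times U\times\mathcal W$. The Euler factor in (2.3.1) is unchanged when $F$ is replaced by $F^*$ and $s$ by $t_1+t+3-s$. By density of the critical points,
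$$L_p^{\rm geom}(F,F)(\kappa_1,\kappa,\kappa_1+\kappa+3-\sigma)=\varepsilon(\kappa_1,\kappa,\sigma)\,L_p^{\rm geom}(F^*,F^*)(\kappa_1,\kappa,\sigma),$$
as in [BH, Proposition 6.4.2].

Put $\kappa_1=\kappa$ and divide by (2.2.1) at $\sigma-\kappa-1$. The factor in (2.2.1) interpolates the complex $\varepsilon$-factor of $\psi$. So the quotient of the two factors interpolates the $\varepsilon$-factor of
$$\Gamma_{\mathbb C}(s)\,\Gamma_{\mathbb R}(s-t-a_\psi)\,L(\operatorname{Sym}^2f_t,s),\qquad\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2).\qquad∎$$

### 7.2. Proof of Theorem 1(b)

Put $j^*=2t+1-j$ and $r=t-j^*=j-t-1$. By (2.2.1), the hypothesis gives $L_p(\bar\psi,-r)\neq0$. So Theorem 1(a) applies to $F^*$ at $(t,j^*+1)$. The roots for $f_t^*$ are $p^{t+1}/\beta$ and $p^{t+1}/\alpha$, so the Euler factor there is the one in Theorem 1(b).

By Theorem 3, it remains to multiply by the $\varepsilon$-factor. The complex functional equation then replaces $L(\operatorname{Sym}^2f_t^*,j^*+1)$ by
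$$\frac{\Gamma_{\mathbb C}(j+1)}{\Gamma_{\mathbb C}(j^*+1)}\cdot\frac{\Gamma_{\mathbb R}(r+2-a_\psi)}{\Gamma_{\mathbb R}(1-r-a_\psi)}\,L(\operatorname{Sym}^2f_t,j+1).$$
Since $r\equiv a_\psi\pmod2$, the second quotient is $i^{-r-a_\psi}\Gamma_{\mathbb C}(r+1)$. The resulting constant is
$$\frac{(2\pi)^{j^*-j-1}\,j!\,r!}{2(4\pi)^{t+1}}=\frac{(2\pi)^{t-2j-1}\,j!\,(j-t-1)!}{2^{t+2}}.\qquad∎$$

## References

[AI] F. Andreatta and A. Iovita, *Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms* (with an appendix by E. Urban), Duke Math. J. 170 (2021).

[AL] A. Arlandini and D. Loeffler, *On the factorisation of the $p$-adic Rankin–Selberg $L$-function in the supersingular case*, arXiv:2103.16380.

[Bel] J. Bellaïche, *Critical $p$-adic $L$-functions*, Invent. Math. 189 (2012).

[BH] D. Benois and S. Horte, *On extra zeros of $p$-adic Rankin–Selberg $L$-functions*, arXiv:2009.01096.

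[Col] R. Coleman, *Classical and overconvergent modular forms*, Invent. Math. 124 (1996).

[Das] S. Dasgupta, *Factorization of $p$-adic Rankin $L$-series*, Invent. Math. 205 (2016).

[EZ] M. Eichler and D. Zagier, *The theory of Jacobi forms*, Birkhäuser, 1985.

[Gro] B. Gross, *On the factorization of $p$-adic $L$-series*, Invent. Math. 57 (1980).

[Kato] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).

[Katz] N. Katz, *$p$-adic interpolation of real analytic Eisenstein series*, Ann. of Math. 104 (1976).

[KL] D. Kubert and S. Lang, *Modular units*, Springer, 1981.

[Koi] M. Koike, *On some $p$-adic properties of the Eichler–Selberg trace formula*, Nagoya Math. J. 56 (1975).

[Loe] D. Loeffler, *A note on $p$-adic Rankin–Selberg $L$-functions*, Canad. Math. Bull. 61 (2018).

[LZ] D. Loeffler and S. L. Zerbes, *Rankin–Eisenstein classes in Coleman families*, Res. Math. Sci. 3 (2016).

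[Miy] T. Miyake, *Modular forms*, Springer, 1989.

[Mon] P. Monsky, *Formal cohomology III: fixed point theorems*, Ann. of Math. 93 (1971).

[Ser] J.-P. Serre, *Endomorphismes complètement continus des espaces de Banach $p$-adiques*, Publ. Math. IHÉS 12 (1962).

[Shi75] G. Shimura, *On the holomorphy of certain Dirichlet series*, Proc. London Math. Soc. 31 (1975).

[Shi85] G. Shimura, *On the Eisenstein series of Hilbert modular groups*, Rev. Mat. Iberoamericana 1 (1985).

[Urb] E. Urban, *Nearly overconvergent modular forms*, in *Iwasawa Theory 2012*, Springer, 2014.

[Was] L. Washington, *Introduction to cyclotomic fields*, 2nd ed., Springer, 1997.

[Zag] D. Zagier, *Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields*, in *Modular functions of one variable VI*, Lecture Notes in Math. 627, Springer, 1977.
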